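\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\tr}{tr}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We prove that the Lefschetz formula of Chaubet and Guedes Bonthonneau holds for
almost every bundle map over any smooth self-map of an Anosov surface, with no
transversality assumption. The dynamical series continues meromorphically to an
explicit half-plane, which is $\Re s>-1/4$ in curvature $-1$. The formula fails for
some maps, and for almost every map in a certain open set the series has no
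continuation past $\Re s=-1$.
\end{abstract}

\title{Lefschetz numbers and dynamical series without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\Sigma$ be a closed connected oriented Riemannian surface whose geodesic flow
$(\varphi_t)$ on $M=S\Sigma$ is Anosov, with splitting $TM=E_0\oplus E_u\oplus E_s$.
Dyatlov and Zworski \cite{DZ17} recovered the Euler characteristic of $\Sigma$ from the
behaviour at $s=0$ of the series counting the solutions of $\varphi_t(z)=z$. Chaubet and
Guedes Bonthonneau \cite{CGB} considered more generally the equation
\begin{equation}\label{eq:coincidence}
\varphi_t(z)=F(z),
\end{equation}
where $F$ is a bundle map over a diffeomorphism $f$ of $\Sigma$. They proved that the
corresponding series is meromorphic on $\C$ and that its residue at zero involves the
Lefschetz number $\Lambda_f$. They assume that $F$ is transverse to the flow. Besides
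generic conditions at finite times, this requires that
\begin{equation}\label{eq:transverse}
\dd F(E_0\oplus E_s)\not\subset E_0\oplus E_u\quad\text{at every point of }M.
\end{equation}
Condition \eqref{eq:transverse} is not generic. It is obtained in \cite{CGB} for $f$ close
to the identity and for Dehn twists about short geodesics. In this paper we determine
what survives when it is dropped.

Let $X$ be the geodesic vector field, $\alpha$ the Liouville form, $\mu$ the Liouville
probability measure, $\pi:M\to\Sigma$ the projection and $R_\theta$ the rotation of angle
$\theta$ in the fibers. Let $f:\Sigma\to\Sigma$ be any smooth map, and let $F:M\to M$ be
a smooth map with $\pi\circ F=f\circ\pi$. Since $\Sigma$ has no conjugate points, the set
\[
\mathcal C=\{(t,z)\in(0,\infty)\times M\ |\ \pi(\varphi_t z)=f(\pi z)\}
\]
is a surface, and $(t,z)\mapsto\pi z$ is a local diffeomorphism, which orients
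$\mathcal C$. Define $\Theta_F:\mathcal C\to\R/2\pi\Z$ by $\varphi_t z=R_{\Theta_F}F(z)$.
We call $F$ \emph{regular} if $0$ is a regular value of $\Theta_F$. The solutions of
\eqref{eq:coincidence} with $t\geqslant1$ then form a curve $Z_F$, which we orient
locally as the boundary of $\{\Theta_F<0\}$. We set
\[
\eta_F(s)=\int_{Z_F}e^{-ts}\alpha .
\]
For the maps of \cite{CGB}, the times $t<1$ only add an entire function. For
$F=\mathrm{id}$, our orientation counts each closed geodesic with its fixed point index
$-1$.

For $u\in C^\infty(M,\R)$, put $F_u(z)=R_{u(z)}F(z)$; this is again a bundle map over $f$.
A finite dimensional space $W\subset C^\infty(M,\R)$ is \emph{separating} if it contains
the constants and the evaluation map $M\to W^*$ is an embedding. By Whitney's theorem
one can take $\dim W=7$. Finally, let $\mathscr P(q)$ be the topological pressure of
$-q\,\partial_t|_{t=0}\log\|\dd\varphi_t|_{E_u}\|$. This function decreases strictly to
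$-\infty$, with $\mathscr P(0)=\htop$ and $\mathscr P(1)=0$ \cite{BR}. Hence
\[
\sigma_0=\tfrac12\mathscr P\bigl(\tfrac32\bigr)<0 .
\]
In curvature $-1$ we have $\mathscr P(q)=1-q$ and $\sigma_0=-1/4$.

\begin{theorem}\label{thm:lefschetz}
Let $f:\Sigma\to\Sigma$ be any smooth map, $F$ any bundle map over $f$, and $W$ a
separating space. For Lebesgue almost every $u\in W$, the map $F_u$ is regular, the
integral $\eta_{F_u}(s)$ converges absolutely for $\Re s>\htop$, and it has a meromorphic
continuation to $\{\Re s>\sigma_0\}$. Its poles are Ruelle resonances, and
\begin{equation}\label{eq:formula}
\lim_{s\to0}s\,\eta_{F_u}(s)=\Lambda_f+\int_M\bigl(\iota_XF_u^*\alpha-\deg f\bigr)\dd\mu .
\end{equation}
\end{theorem}

Thus the formula is prevalent in the sense of \cite{HSY}, and in particular holds on a
$C^\infty$-dense set of bundle maps over $f$, for every Anosov metric and every $f$. When
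$f$ and $F_u$ are orientation preserving diffeomorphisms, Stokes' theorem and a change of
variables turn \eqref{eq:formula} into the formula of \cite[Theorem 1]{CGB}.

One would like to replace ``almost every'' by ``every'', and the half-plane by $\C$. Both
strengthenings are false.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[label=$\mathrm{(\roman*)}$,leftmargin=*]
\item On every Anosov surface, $F=R_\pi$ is regular and $\eta_F=0$, whereas the
right-hand side of \eqref{eq:formula} for this map is $-2\,\mathrm{genus}(\Sigma)$.
\item Let $\Sigma$ have curvature $-1$ and let $f$ be any diffeomorphism. There are a
nonempty $C^\infty$-open set $\mathcal U$ of bundle maps over $f$, a function
$\zeta\in C^\infty(\Sigma,\R)$ and $\delta>0$ with the following property. For every
$F\in\mathcal U$, the set of $\lambda\in(-\delta,\delta)$ such that
$\eta_{F_{\lambda\zeta}}$ is defined for large $\Re s$ and continues meromorphically to
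$\{\Re s>\sigma\}$ for some $\sigma<-1$ has measure zero.
\end{enumerate}
\end{theorem}

Take $W$ containing $\zeta$. By Fubini's theorem, for almost every $u$ with
$F_u\in\mathcal U$, the abscissa of meromorphy of $\eta_{F_u}$ lies in $[-1,-1/4]$. We
expect it to be $-1/4$, but we do not prove this.

Values at zero of dynamical series have also been computed for Poincar\'e series
\cite{DR}, under a transversality assumption, and for generic twisted zeta functions
\cite{HT}. On the geometric side, Bowden and Massoni \cite{BM} showed that orbit
equivalences of oriented Anosov flows can be smoothed into diffeomorphisms satisfying
\eqref{eq:transverse}. This produces special maps in many homotopy classes, but says
nothing about a typical bundle map over a given $f$. As far as we know, the formula was
not available for any map with a stable tangency.

Without \eqref{eq:transverse}, the wavefront set calculus no longer allows one to restrict
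the kernel of the resolvent to the graph of $F$. We use Sobolev regularity instead. Near
$s=0$ the kernel loses slightly more than $2$ derivatives. Stokes' theorem recovers $1$
derivative and averaging over $u$ recovers $3/2$, which is enough.

\numberwithin{equation}{section}

\section{The Sobolev regularity of the resolvent}\label{sec:results}

Let $V$ be the generator of $(R_\theta)$, let $H(z)$ be the horizontal lift of
$R_{\pi/2}z$, and let $(\alpha,\beta,\psi)$ be the coframe dual to $(X,H,V)$. Then
$\dd\alpha=\psi\wedge\beta$, and $\alpha\wedge\beta$ is the pull-back of the area form. We
orient $M$ by $\alpha\wedge\dd\alpha$, and write $\dd z$ for the associated measure and
$|M|$ for its mass. The matrix of $\dd\varphi_t(z)$ in the frame $(H,V)$ is
\[
A_t(z)=\begin{pmatrix}a_t&b_t\\a_t'&b_t'\end{pmatrix}\in\mathrm{SL}_2(\R),
\qquad
\partial_tA_t=\begin{pmatrix}0&1\\-k_\Sigma\circ\pi\circ\varphi_t&0\end{pmatrix}A_t,
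\]
where $k_\Sigma$ is the curvature. The surface has no conjugate points, and $V$ is
transverse to $E_0\oplus E_u$ and to $E_0\oplus E_s$ \cite{Kl,Pa}. In particular $b_t>0$
for $t>0$, and a geodesic arc is determined by its homotopy class with fixed endpoints.

Fix $\rho\in C_c^\infty((\frac12,1))$ with $\rho\geqslant0$ and $\int\rho=1$, and put
$\chi=1_{[0,\infty)}*\rho*\rho$. Thus $\chi(t)=0$ for $t\leqslant1$ and $\chi(t)=1$ for
$t\geqslant2$. Write $S_x=\pi^{-1}(x)$. A geodesic arc $c$ from $x$ to $y$ has a length
$\ell_c$, an initial vector $v_c\in S_x$ and a final vector $w_c\in S_y$. For
$\kappa\in\{1,a,b,a',b'\}$ we set $\kappa_c=\kappa_{\ell_c}(v_c)$ and
\[
P^\kappa_{x,y}(s)=\sum_{c:\,x\to y}\chi(\ell_c)e^{-s\ell_c}\,\frac{\kappa_c}{b_c}\,
\delta_{v_c}\otimes\delta_{w_c}\ \in\mathcal D'(S_x\times S_y).
\]
Letting $(x,y)$ vary gives a distribution $P^\kappa(s;z,w)$ on $M\times M$. The map
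$(t,v)\mapsto\pi(\varphi_tv)$ on $(0,\infty)\times S_x$ has Jacobian $b_t$, so
\begin{equation}\label{eq:kernel}
\int_MP^\kappa(s;z,w)g(w)\,\dd w=\int\chi(t)e^{-st}\kappa_t(z)g(\varphi_tz)\,\dd t .
\end{equation}
Up to entire terms, the $P^\kappa$ are therefore the entries of the Schwartz kernel of
the resolvent on functions and on one-forms annihilated by $\iota_X$.

\begin{theorem}\label{thm:sobolev}
Let $m>1$. Then $s\mapsto P^\kappa_{x,y}(s)$ continues meromorphically to
$\{2\Re s>\mathscr P(m-1)\}$, with values in the continuous families, indexed by
$(x,y)\in\Sigma^2$, of elements of $H^{-m}(S_x\times S_y)$. Its poles are Ruelle
resonances.
\end{theorem}

Continuation in the sense of distributions follows from \cite{FS,DZ16}, by the method of
\cite{DR}. Sobolev thresholds for the resolvent as an operator were found in \cite{Dy}.
What is new here is the bound on the kernel. Its proof stops each orbit at a local
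Ehrenfest time, as in \cite{DJN}.

Section \ref{sec:arcs} contains the dynamical estimates, and Theorem \ref{thm:sobolev} is
proved in \S\ref{sec:proof-sobolev}. In \S\ref{sec:currents} we compute the residue of an
averaged series, following \cite{DZ17,CGB}. Theorems \ref{thm:lefschetz} and
\ref{thm:examples} are proved in \S\ref{sec:ae} and \S\ref{sec:examples}.

\section{Propagation of small vertical arcs}\label{sec:arcs}

Put $J_t(z)=\|A_t(z)\|\geqslant1$ and $J_c=J_{\ell_c}(v_c)$. We have
$J_t(z)=J_{-t}(\varphi_tz)$ and $J_{-t}(z)=J_t(R_\pi z)$. For $t\geqslant0$, the function
$J_t$ is comparable to the unstable Jacobian. Hence, for $t,t'\geqslant0$ and some $C>0$,
\begin{equation}\label{eq:cocycle}
J_{t+t'}(z)\asymp J_t(z)J_{t'}(\varphi_tz),\qquad e^{t/C}\lesssim J_t\lesssim e^{Ct}.
\end{equation}
Since $V\notin E_s$, the vector $\dd\varphi_tV$ has length $\asymp J_t$, and its direction
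tends uniformly to $E_u$ as $t\to+\infty$. Since $V\notin E_u$ and $b_t>0$, it follows
that $b_t\asymp J_t$ for $t\geqslant1$. In particular $|\kappa_c/b_c|\lesssim1$ when
$\ell_c\geqslant1$.

\begin{lemma}\label{lem:count}
If $\sigma>\mathscr P(q)$, then, uniformly in $x$ and $y$,
\[
\sum_{c:\,x\to y,\ \ell_c\geqslant1}e^{-\sigma\ell_c}J_c^{-q}\lesssim1,
\qquad
\int_1^\infty\!\!\int_{S_x}e^{-\sigma t}J_t(v)^{1-q}\,\dd v\,\dd t\lesssim1 .
\]
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and consider the arcs with $\ell_c\in[L,L+1]$. If two of them
stay $\varepsilon$-close up to time $L$, then their lifts from a common point end at
bounded distance from each other. So each arc stays close to boundedly many others, and
the vectors $v_c$ split into boundedly many $(L,\varepsilon)$-separated sets. The first
bound now follows from the definition of the pressure. The second is obtained by
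integrating the first over $y$, because $b_t\asymp J_t$.
\end{proof}

\begin{lemma}\label{lem:derivatives}
For $n\geqslant0$, $g\in C^\infty(M)$ and $t\geqslant0$,
\[
|V^n(g\circ\varphi_t)|\leqslant C_{n,g}J_t^{\,n},\qquad
\|V^nA_t\|\leqslant C_nJ_t^{\,n+1}.
\]
In particular $1/J_t$ is Lipschitz along the fibers, uniformly in $t$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. We have
$V(g\circ\varphi_t)=b_t\,(Hg)\circ\varphi_t+b_t'\,(Vg)\circ\varphi_t$, so the estimates of
order less than $n$ imply the first estimate at order $n$. Then $V^nA_t$ solves the
Jacobi equation with zero initial value and a source of size $\mathcal O(J_t^{n+1})$.
Duhamel's formula and \eqref{eq:cocycle} give
\[
\|V^nA_t\|\lesssim\int_0^t\frac{J_t}{J_\tau}J_\tau^{n+1}\dd\tau\lesssim J_t^{n+1}.
\qedhere
\]
\end{proof}

Let $h_0>0$ be small, and let $T_0\geqslant1$ be a constant to be fixed below. For
$0<h\leqslant h_0$, set
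\[
T_h(v)=T_0+\min\{t\geqslant0\ |\ J_t(v)=h_0/h\}.
\]
By the Lipschitz bound, and since a bounded extra time only changes the constants,
\begin{equation}\label{eq:distortion}
J_t(R_\theta v)\asymp J_t(v)\lesssim h^{-1}
\quad\text{for }|\theta|\leqslant h,\ \ 0\leqslant t\leqslant T_h(v)+1 .
\end{equation}
Moreover $J_t(v)\asymp h^{-1}$ for $t\in[T_h(v),T_h(v)+1]$, and
$T_h(v)\lesssim\log(1/h)$.

We now recall the facts we need about
$\mathrm R(s)=\int_0^\infty e^{-st}\varphi_{-t}^*\dd t$ from \cite{FS} and
\cite[\S\S3.1--3.2]{DZ16}. Let $E_u^*$ and $E_s^*$ be the annihilators of $E_0\oplus E_u$
and $E_0\oplus E_s$. Given $r>0$, there are $N\geqslant2$ and an anisotropic Sobolev space
of currents $H^N\subset\mathcal H\subset H^{-N}$ on which $\mathrm R(s)$ continues
meromorphically to $\{\Re s>-r\}$. The poles are the Ruelle resonances. Microlocally,
$\mathcal H$ equals $H^{-N}$ in a conic neighbourhood of $E_u^*$ and $H^N$ in a conic
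neighbourhood of $E_s^*$. Its order function is monotone along the flow, so by Egorov's
theorem $(\varphi_{-t}^*)_{t\geqslant0}$ is a strongly continuous semigroup on
$\mathcal H$. The integral defining $\mathrm R(s)$ thus converges strongly on $\mathcal H$
for large $\Re s$.

Fix $\phi\in C_c^\infty((-1,1))$ with $\int\phi=1$. Define a bump function on the fiber of
$v$ by $\phi_{h,v}(R_\theta v)=\phi(\theta/h)$ for $|\theta|\leqslant\pi$.

\begin{lemma}\label{lem:long}
Let $D\subset\C$ be bounded and open. There are $T_0$ and a polynomial $p$, vanishing only
at resonances, with the following property. For $v\in S_x$, $w\in S_y$ and
$h\leqslant h_0$, put $T=T_h(v)$ and $T'=T_h(R_\pi w)$. Then
\[
L_h(v,w;s)=\sum_{c:\,x\to y}\chi(\ell_c-T-T')e^{-s\ell_c}\frac{\kappa_c}{b_c}
\phi_{h,v}(v_c)\phi_{h,w}(w_c)
\]
continues meromorphically to $D$, and $|p(s)L_h(v,w;s)|\lesssim e^{-(T+T')\Re s}$ there,
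uniformly in $h,v,w$. Moreover $p(s)P^\kappa_{x,y}(s)$ is holomorphic on $D$ with values
in distributions.
\end{lemma}

\begin{proof}
Choose $\mathcal H$ and $p$ so that $p(s)\mathrm R(s)$ is holomorphic near $\overline D$.
Choose forms $\omega,\omega'$ with
$\omega\wedge\varphi_t^*\omega'=\kappa_t\,\alpha\wedge\dd\alpha$. For $\kappa=1$, take
$\omega=1$ and $\omega'=\alpha\wedge\dd\alpha$. Otherwise take $\omega\in\{\beta,\psi\}$
and $\omega'\in\{\pm\alpha\wedge\beta,\pm\alpha\wedge\psi\}$. Let $\delta_x$ be the
arclength measure of $S_x$, viewed as a generalized function on $M$, and set
\[
U=\int\rho(t)e^{-st}\varphi_{-T-t}^*(\phi_{h,v}\delta_x\,\omega)\,\dd t,\qquad
U'=\int\rho(t)e^{-st}\varphi_{T'+t}^*(\phi_{h,w}\delta_y\,\omega')\,\dd t .
\]
For a test form $\Omega$ we have
\[
\int_MU\wedge\Omega=\iint\rho(t)e^{-st}\phi(\theta)\,
h\,\frac{\omega\wedge\varphi_{T+t}^*\Omega}{\alpha\wedge\dd\alpha}(R_{h\theta}v)\,
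\dd\theta\,\dd t .
\]
So $U$ is a smooth density on the surface $\Psi(\theta,t)=\varphi_{T+t}(R_{h\theta}v)$.
Its coefficients are built from the bounded quantities $h$ and $hA_{T+t}(R_{h\theta}v)$.
By Lemma \ref{lem:derivatives} and \eqref{eq:distortion}, these coefficients and $\Psi$
are bounded in $C^\infty$, uniformly in $h$, $v$ and $s\in D$.

Next, $\partial_t\Psi=X$, while $\partial_\theta\Psi=h\,\dd\varphi_{T+t}V$ has length
$\asymp1$. Its direction is as close to $E_u$ as we wish if $T_0$ is large. Thus $U$ is
bounded as a measure, hence in $H^{-2}$. By non-stationary phase, it is microlocally
bounded in $C^\infty$ outside a small conic neighbourhood of $E_u^*$. Therefore $U$ is
bounded in $\mathcal H$. Reversing time, $U'$ is bounded in the dual space. Both depend
holomorphically on $s$.

For $t\geqslant0$, the surfaces carrying $\varphi_{-t}^*U$ and $U'$ are transverse. The
change of variables used in \eqref{eq:kernel} and the definition of $\chi$ give, for large
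$\Re s$,
\[
L_h(v,w;s)=e^{-s(T+T')}\int_M\mathrm R(s)U\wedge U' .
\]
This proves the first assertion. For the second, run the same argument with $T=T'=T_0$
and arbitrary smooth functions on $S_x$ and $S_y$ in place of the bumps. The arcs left out
are finite in number.
\end{proof}

\section{Proof of the regularity theorem}\label{sec:proof-sobolev}

Let $D$ be a rectangle which is relatively compact in $\{2\Re s>\mathscr P(m-1)\}$ and
meets $\{\Re s>\htop\}$. Take $p$ and $T_0$ from Lemma \ref{lem:long}, and write
$\sigma=\Re s$. Parseval's formula on the torus $S_x\times S_y$ gives, for any
distribution $P$,
\begin{equation}\label{eq:LP}
\|P\|_{H^{-m}}^2\lesssim\sum_hh^{2m-4}\iint
|\langle P,\phi_{h,v}\otimes\phi_{h,w}\rangle|^2\,\dd v\,\dd w ,
\end{equation}
where $h$ runs over the dyadic numbers in $(0,h_0]$. Indeed, the right-hand side weights
the Fourier mode $n\in\Z^2$ by a multiple of
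$\sum_hh^{2m}|\hat\phi(hn_1)\hat\phi(hn_2)|^2\gtrsim\langle n\rangle^{-2m}$.

We split $\langle P^\kappa_{x,y}(s),\phi_{h,v}\otimes\phi_{h,w}\rangle=L_h+S_h$. The term
$S_h$ is a finite sum over the arcs with
\begin{equation}\label{eq:short}
1\leqslant\ell_c\leqslant T+T'+2,\qquad d(v_c,v)<h,\qquad d(w_c,w)<h,
\end{equation}
and each arc contributes $\mathcal O(e^{-\sigma\ell_c})$.

\subsection*{Long arcs}
For $t\in[T_h(v),T_h(v)+1]$ we have $h\asymp1/J_t(v)$. So, given $v$, each $t$ lies in
boundedly many of these intervals. Lemma \ref{lem:count} with $q=m-1$ yields
\[
\sum_hh^{m-2}\int_{S_x}e^{-2\sigma T_h(v)}\dd v
\lesssim\int_1^\infty\!\!\int_{S_x}e^{-2\sigma t}J_t(v)^{2-m}\,\dd v\,\dd t\lesssim1 .
\]
By Lemma \ref{lem:long}, the contribution of $pL_h$ to \eqref{eq:LP} is bounded by the
product of this sum and the corresponding sum for $y$.

\subsection*{Short arcs}
Fix an integer $L\leqslant T+T'+2$. Choose $t\in[0,T]$ and $t'\in[0,T']$ with
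$t+t'=\min(L,T+T')$. Let $c$ satisfy \eqref{eq:short} and $\ell_c\in[L,L+1]$, so that
$0\leqslant\ell_c-t-t'\leqslant3$. By \eqref{eq:cocycle} and \eqref{eq:distortion},
\[
J_c\lesssim J_t(v_c)J_{-t'}(w_c)\lesssim h^{-2}.
\]
By \eqref{eq:distortion} again, the image under $\varphi_t$ of the vertical arc from $v$
to $v_c$ has bounded length. The same holds for the image under $\varphi_{-t'}$ of the
vertical arc from $w$ to $w_c$. Hence $c$ is homotopic to the concatenation of
$\pi\varphi_{[0,t]}(v)$, a path of bounded length, and $\pi\varphi_{[-t',0]}(w)$. There
are boundedly many such homotopy classes. Summing over $L$, we find that at most
$\mathcal O(\log(1/h))$ arcs satisfy \eqref{eq:short}.

A given arc satisfies \eqref{eq:short} for a set of $(v,w)$ of measure $\mathcal O(h^2)$.
The Cauchy--Schwarz inequality therefore gives
\begin{align*}
\sum_hh^{2m-4}\iint|S_h|^2\,\dd v\,\dd w
&\lesssim\sum_{\ell_c\geqslant1}e^{-2\sigma\ell_c}
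\sum_{h\lesssim J_c^{-1/2}}h^{2m-2}\log(1/h)\\
&\lesssim\sum_{\ell_c\geqslant1}\ell_c\,e^{-2\sigma\ell_c}J_c^{1-m},
\end{align*}
which is bounded by Lemma \ref{lem:count}.

\subsection*{Conclusion}
We have shown that $p(s)P^\kappa_{x,y}(s)$ is bounded in $H^{-m}$, uniformly in $s\in D$
and in $(x,y)$. Its Fourier coefficients are holomorphic, so it is holomorphic with values
in $H^{-m}$. For $\Re s>\htop$ it depends continuously on $(x,y)$ in local
trivializations, because the series converges uniformly and $m>1$. Vitali's theorem
extends this continuity to all of $D$, locally uniformly in $s$. Theorem
\ref{thm:sobolev} follows. \qed

\section{Application to the coincidence current}\label{sec:currents}

The map $(t,z)\mapsto(z,\varphi_tz)$ immerses $\mathcal C$ in the four-manifold
\[
\mathcal Q=\{(z,w)\in M\times M\ |\ \pi w=f(\pi z)\}.
\]
Subscripts $z$ and $w$ denote pull-backs by the two projections. We extend
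$\Theta=\Theta_F$ to $\mathcal Q$ by $w=R_\Theta F(z)$. Then $(\Theta,z)$ identifies
$\mathcal Q$ with $(\R/2\pi\Z)\times M$, and we orient it by
\[
\alpha_z\wedge\beta_z\wedge\psi_z\wedge\psi_w=\dd\Theta\wedge\alpha_z\wedge\dd\alpha_z .
\]
Along $\mathcal C$ we have $\beta_w=a\beta_z+b\psi_z$ and $\psi_w=a'\beta_z+b'\psi_z$,
together with the first variation formula. Equivalently,
\begin{equation}\label{eq:sheet}
\psi_z=\frac{\beta_w-a\beta_z}{b},\qquad
\psi_w=\frac{b'\beta_w-\beta_z}{b},\qquad
\dd t=\alpha_w-\alpha_z .
\end{equation}
So for $t\geqslant1$ the sheets of $\mathcal C$ are graphs over $\Sigma$ with uniformly
bounded slopes. The wedge product of the two one-forms
$\psi_z-(\beta_w-a\beta_z)/b$ and $\psi_w-(b'\beta_w-\beta_z)/b$, which define a sheet, is
\[
b^{-1}\bigl[\dd\alpha_z+\dd\alpha_w+(a\beta_z+b\psi_z)\wedge\psi_w
-(a'\beta_z+b'\psi_z)\wedge\beta_w\bigr].
\]
Accordingly, we introduce the current
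\[
\mathrm K(s)=P^1(\dd\alpha_z+\dd\alpha_w)+(P^a\beta_z+P^b\psi_z)\wedge\psi_w
-(P^{a'}\beta_z+P^{b'}\psi_z)\wedge\beta_w
\]
on $M\times M$. By Theorem \ref{thm:sobolev}, it can be restricted to $\mathcal Q$ by
setting $y=f(x)$. For every smooth two-form $\Omega$ on $\mathcal Q$ and $\Re s>\htop$,
\begin{equation}\label{eq:current}
\int_{\mathcal C}\chi(t)e^{-st}\,\Omega=\int_{\mathcal Q}\mathrm K(s)\wedge\Omega .
\end{equation}
Taking $m$ large shows that the right-hand side is meromorphic on $\C$.

\begin{proposition}\label{prop:residue}
For every bundle map $F$ over $f$ and every $g\in C^\infty(\R/2\pi\Z)$, the function
\[
s\longmapsto\int_{\mathcal C}\chi(t)e^{-st}g(\Theta)\,\dd\Theta\wedge\alpha_z
\]
continues meromorphically to $\C$. It has at most a simple pole at $0$, with residue
\[
\int_0^{2\pi}g(\theta)\Bigl(\Lambda_f+\int_M(\iota_XF_\theta^*\alpha-\deg f)\,\dd\mu\Bigr)
\dd\theta .
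\]
\end{proposition}

\begin{proof}
We use the following results of \cite[\S3]{DZ17}, applied to $X$ and $-X$. On functions,
and on one-forms annihilated by $\iota_X$, the operator
$\int_0^\infty e^{-st}\varphi_t^*\dd t$ has a simple pole at $0$. On functions its residue
is the mean value. On one-forms it is
\[
\omega\longmapsto\sum_{j=1}^{b_1(M)}\mathsf s_j\int_M\mathsf u_j\wedge\omega\wedge\alpha,
\qquad\text{where}\quad\int_M\mathsf u_i\wedge\mathsf s_j\wedge\alpha=\delta_{ij}.
\]
The currents $\mathsf u_j$ and $\mathsf s_j$ are closed and annihilated by $\iota_X$, with
wavefront sets in $E_u^*$ and $E_s^*$ respectively. Moreover, by
\cite[Lemmas 2.1 and 2.4]{DZ17}, we have $b_1(M)=b_1(\Sigma)$ and
$\mathsf u_j=\pi^*\omega_j+\dd g_j$, with $\omega_j$ smooth and closed on $\Sigma$ and
$\mathrm{WF}(g_j)\subset E_u^*$.

Let $\mathrm K^{1,1}$ be the part of $\mathrm K$ of bidegree $(1,1)$. If
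$\iota_X\omega=0$, then \eqref{eq:kernel} shows that integrating
$\mathrm K^{1,1}(s)\wedge\omega_w\wedge\alpha_w$ over $w$ gives
$\int\chi(t)e^{-st}\varphi_t^*\omega\,\dd t$. Hence the pole of $\mathrm K$ at $0$ is
simple, with residue
\[
|M|^{-1}(\dd\alpha_z+\dd\alpha_w)+\sum_j(\mathsf s_j)_z\wedge(\mathsf u_j)_w .
\]
We insert this in \eqref{eq:current}. The smooth part contributes the integral against
$g(\theta)\dd\theta$ of
\[
1+|M|^{-1}\int_M\alpha\wedge F_\theta^*\dd\alpha=1+\int_M\iota_XF_\theta^*\alpha\,\dd\mu .
\]
The remaining part contributes
\[
\sum_j\int_{\mathcal Q}g(\Theta)\dd\Theta\wedge(\alpha\wedge\mathsf s_j)_z\wedge
(\mathsf u_j)_w .
\]
No nonzero covector of $E_u^*$ or $E_s^*$ annihilates $V$, and the vertical fields of both
factors are tangent to $\mathcal Q$. So these pull-backs and products are defined by the
wavefront set calculus, and they agree with the fiberwise restriction used above. The same
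applies to $g_j$.

Since $\iota_X\mathsf s_j=0$, we have $\dd\alpha\wedge\mathsf s_j=0$, and so
$\alpha\wedge\mathsf s_j$ is closed. By Stokes' theorem we may replace $(\mathsf u_j)_w$
by $(\pi^*\omega_j)_w=(\pi^*f^*\omega_j)_z$. The linear form
$[\omega]\mapsto\int_M\alpha\wedge\mathsf s_j\wedge\pi^*\omega$ on $H^1(\Sigma)$ takes the
value $-\delta_{ij}$ on $[\omega_i]$. Thus the $[\omega_i]$ form a basis, and the
contribution is $-\tr f^*|_{H^1(\Sigma)}\int g$. We conclude using
$\Lambda_f=1-\tr f^*|_{H^1(\Sigma)}+\deg f$.
\end{proof}

\section{Almost every bundle map}\label{sec:ae}

Let $(1,\Phi_1,\dots,\Phi_n)$ be a basis of $W$, so that $\Phi:M\to\R^n$ is an embedding.
Write $u=\theta+\xi\cdot\Phi$. Let $\mathbb P$ be the product of the uniform measure in
$\theta\in\R/2\pi\Z$ and the standard Gaussian measure in $\xi\in\R^n$. The next lemma is
an instance of the smoothing effect of averaging over a parameter, familiar from
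projection theorems \cite{PS}.

\begin{lemma}\label{lem:gauss}
For $k\in\Z\setminus\{0\}$ and $g\in\mathcal D'(M)$,
\[
\mathbb E\,\bigl|\langle g,e^{ik\xi\cdot\Phi}\rangle\bigr|^2
\lesssim|k|^{-3}\,\bigl\|(1-k^{-2}V^2)^{-2}g\bigr\|_{L^2(M)}^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side is the pairing of $g\otimes\bar g$ with $e^{-|Y|^2/2}$, where
$Y=k(\Phi(z)-\Phi(z'))$. Apply $(1-k^{-2}V^2)^2$ to this kernel in both variables. The
derivatives of $Y$ by $k^{-1}V$ are bounded, so the result is
$\mathcal O(\langle Y\rangle^8e^{-|Y|^2/2})$. Since $\Phi$ is an embedding, this is
$\mathcal O(e^{-k^2d(z,z')^2/C})$. As $\dim M=3$, Schur's test gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
Put $\Theta_\xi=\Theta-\xi\cdot\Phi(z)$, so that $\Theta_{F_u}=\Theta_\xi-\theta$. By
Sard's theorem, for each $\xi$ the map $F_u$ is regular for almost every $\theta$. For
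$\sigma>\htop$, the coarea formula, \eqref{eq:sheet} and Lemma \ref{lem:count} give
\[
\int_0^{2\pi}\!\!\int_{Z_{F_u}}e^{-\sigma t}|\alpha|\,\dd\theta
=\int_{\mathcal C\cap\{t\geqslant1\}}e^{-\sigma t}|\dd\Theta_\xi\wedge\alpha_z|
\lesssim1+|\xi| .
\]
This proves absolute convergence for almost every $u$. If $F_u$ is regular, then
$Z_{F_u}\cap\{t\leqslant2\}$ has finite length. Up to an entire function, we may therefore
replace $\eta_{F_u}$ by
\[
\eta(\theta,\xi;s)=\int_{Z_{F_u}}\chi(t)e^{-st}\alpha .
\]
Its Fourier coefficients in $\theta$ are
\[
\eta_k(\xi;s)=\int_0^{2\pi}e^{-ik\theta}\eta(\theta,\xi;s)\,\dd\theta
=\int_{\mathcal C}\chi(t)e^{-st}e^{-ik\Theta_\xi}\,\dd\Theta_\xi\wedge\alpha_z .
\]
The coefficient $\eta_0$ is affine in $\xi$, and it is meromorphic on $\C$ by
\eqref{eq:current}.

For $k\neq0$ we integrate by parts on $\mathcal C$. There is no term at infinity when
$\Re s>\htop$, by Lemma \ref{lem:count}. We get
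\[
\eta_k(\xi;s)=\frac1{ik}\int_{\mathcal C}e^{-ik\Theta}e^{ik\xi\cdot\Phi}\,
\dd\bigl(\chi e^{-st}\alpha_z\bigr).
\]
By \eqref{eq:sheet}, on $\mathcal C$ we have
\begin{equation}\label{eq:dform}
\dd\bigl(\chi e^{-st}\alpha_z\bigr)
=\chi e^{-st}(\dd\alpha_z+s\,\alpha_z\wedge\alpha_w)-\chi'e^{-st}\alpha_z\wedge\alpha_w .
\end{equation}
Let $B(s)$ be the push-forward of this density to $\mathcal Q$. By \eqref{eq:current},
$B(s)$ is a combination of the $P^\kappa_{x,f(x)}(s)$, with coefficients smooth on
$\mathcal Q$ and affine in $s$, plus an entire term coming from the arcs of length at most
$2$. Apply Theorem \ref{thm:sobolev} with $m=5/2$. It shows that $B(s)$ is meromorphic on
$\{\Re s>\sigma_0\}$, with values in the space $\mathcal B$ of square integrable families,
indexed by $x\in\Sigma$, of elements of $H^{-5/2}(S_x\times S_{f(x)})$.

The change of variables $(v,w)\mapsto(v,\Theta)$ is a diffeomorphism of these tori,
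depending smoothly on $x$. For $B\in\mathcal B$, let $B_k\in\mathcal D'(M)$ be the
integral of $Be^{-ik\Theta}$ over $\Theta$, and write $B_k=\sum_jB_{k,j}$ with
$VB_{k,j}=ijB_{k,j}$. Then
\[
\sum_{k,j}(1+k^2+j^2)^{-5/2}\|B_{k,j}\|_{L^2(M)}^2\lesssim\|B\|_{\mathcal B}^2 .
\]
Lemma \ref{lem:gauss} now gives
\begin{align*}
\sum_{k\neq0}\mathbb E\,\Bigl|\frac1{ik}\langle B_k,e^{ik\xi\cdot\Phi}\rangle\Bigr|^2
&\lesssim\sum_{k\neq0}\sum_j|k|^{-5}\Bigl(1+\frac{j^2}{k^2}\Bigr)^{-4}
\|B_{k,j}\|_{L^2(M)}^2\\
&\lesssim\|B\|_{\mathcal B}^2 .
\end{align*}
Hence $\eta(\cdot,\cdot;s)-\eta_0/2\pi$ is the image of $B(s)$ under a bounded linear map
$\mathcal B\to L^2(\mathbb P)$. It follows that $\eta$ continues meromorphically to
$\{\Re s>\sigma_0\}$ with values in $L^2(\mathbb P)$, with poles at resonances only. Apply
Proposition \ref{prop:residue} to $F_{\xi\cdot\Phi}$ with $g(\theta)=e^{-ik\theta}$, for
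all $k$. It shows that the pole at $0$ is at most simple, and that the residue is the
right-hand side of \eqref{eq:formula}, as an element of $L^2(\mathbb P)$.

It remains to pass to individual parameters. Let $D$ be a rectangle, relatively compact in
the half-plane, which contains $0$ and meets $\{\Re s>\htop\}$. Let $p$ be a polynomial
such that $p\eta$ is holomorphic on $D$. On a closed disc of radius $r$ in $D$, the Taylor
coefficients $c_j$ of $p\eta$ satisfy $\sum\|c_j\|_{L^1(\mathbb P)}r^j<\infty$. So the
Taylor series converges on the disc for almost every $(\theta,\xi)$. Cover $D$ by
countably many such discs. Almost surely, the resulting holomorphic functions agree on
countable dense subsets of the overlaps, and they agree with $p(s)\eta(\theta,\xi;s)$ on a
countable dense subset of $D\cap\{\Re s>\htop\}$. They therefore define the continuation
to $D$, with the Laurent coefficients found above. Exhausting the half-plane by such
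rectangles finishes the proof.
\end{proof}

\section{Examples of maps with tangencies}\label{sec:examples}

We now prove Theorem \ref{thm:examples}. For (i), suppose that $\varphi_tz=R_\pi z$. Then
$\varphi_{t/2}z=\varphi_{-t/2}R_\pi z=R_\pi\varphi_{t/2}z$, which is impossible. So
$R_\pi$ is regular and $Z_{R_\pi}$ is empty. Since $R_\pi^*\alpha=-\alpha$, the right-hand
side of \eqref{eq:formula} equals $\Lambda_{\mathrm{id}}-2=-2\,\mathrm{genus}(\Sigma)$.

For (ii), the idea is to arrange that small circles are born in $Z_{F_{\lambda\zeta}}$ at
a dense set of values of $\lambda$. Each birth creates a corner in the dependence of the
series on $\lambda$, and these corners obstruct the continuation.

\begin{lemma}\label{lem:corners}
Let $\Sigma$ have curvature $-1$ and let $f$ be a diffeomorphism. One can choose
$\mathcal U$, $\zeta$ and $\delta$ such that the following holds for each
$F\in\mathcal U$. There is a countable family of real numbers $\ell_c,\lambda_c$, with
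$\sum_ce^{-\sigma\ell_c}<\infty$ for $\sigma>1$, and of functions $g_c(\lambda,s)$ on
$(-\delta,\delta)\times\C$, entire in $s$, with these properties.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item Put $G_\lambda(s)=\sum_cg_c(\lambda,s)$. If $\eta_{F_{\lambda\zeta}}$ and
$\eta_{F_{\lambda_*\zeta}}$ are defined for large $\Re s$, then their difference is
$G_\lambda-G_{\lambda_*}$ plus an entire function.
\item If $|\lambda_c|\geqslant2\delta$, then $g_c$ is smooth in $\lambda$. Otherwise
$g_c=(\lambda-\lambda_c)_+B_c(\lambda,s)$, with $B_c$ smooth for
$\lambda\geqslant\lambda_c$. These smooth functions and each of their
$\lambda$-derivatives are $\mathcal O(e^{-\ell_c\Re s})$, locally uniformly in $s$.
Moreover $B_c(\lambda,2)\gtrsim e^{-2\ell_c}$ when $\ell_c$ is large.
\item Every subinterval of $(-\delta,\delta)$ of small length $r$ contains some
$\lambda_c$ with $\ell_c\leqslant3\log(1/r)$.
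\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^0(z)$ be the unit vector $w$ over $f(\pi z)$ such that $f^*\langle w,\cdot\rangle$
is a positive multiple of $\langle R_{\pi/2}z,\cdot\rangle$. Where $\Theta_{F^0}=0$, the
form $\alpha_w$ is a positive multiple of $\beta_z$. So there is $\theta_0>0$ such that
\begin{equation}\label{eq:positive}
\alpha_z\wedge\alpha_w\gtrsim\alpha_z\wedge\beta_z
\quad\text{on }\mathcal Q\cap\{|\Theta_{F^0}|\leqslant\theta_0\}.
\end{equation}
Fix $x_0\in\Sigma$ and use the coordinates $x=\exp_{x_0}(\varepsilon y)$ on the disc
$\mathbb D=\{|y|<1\}$. Let $\zeta(y)\in C_c^\infty(\mathbb D,[0,1])$ be equal to $1$ for
$|y|\leqslant1/2$. We first choose $\delta$ small, depending on $\theta_0$ and
$\zeta(y)$, and then $\varepsilon\ll\delta$. Let $u_1\in C^\infty(\Sigma)$ be equal to
$|y|^2$ on $\mathbb D$. Let $\mathcal U$ be a small $C^3$-neighbourhood of $F^0_{-u_1}$,
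whose angle function is $\Theta_{F^0}+u_1$.

We index by $c$ the sheets of $\mathcal C$ over $\mathbb D$ that meet
$\{t\geqslant1\}$, and let $\ell_c$ be the value of $t$ at $x_0$. The distance function of
the hyperbolic plane has bounded derivatives of every positive order on
$\{d\geqslant1/2\}$. Hence $t$, $z$ and $w$ have bounded $x$-derivatives of every order on
these sheets, uniformly in $c$. For $F\in\mathcal U$, the restriction of $\Theta_F$ to the
sheet $c$ thus has a real lift
\[
\Theta_c(y)=\theta_c+|y|^2+\mathcal O_{C^3}(\varepsilon),\qquad\theta_c\in[-\pi,\pi),
\]
with all derivatives bounded uniformly in $c$. Also
$\Theta_{F^0}=\theta_c+\mathcal O(\varepsilon)$ on this sheet.

For $|\lambda|<\delta$, the function $\Theta_c-\lambda\zeta$ is uniformly strictly convex
and takes values in $(-2\pi,2\pi)$. Its only critical point is at
$y=\mathcal O(\varepsilon)$, where $\zeta=1$. Its critical value is therefore
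$\lambda_c-\lambda$, where $\lambda_c=\min\Theta_c$. Choose
$\zeta_1\in C_c^\infty(\mathbb D)$ equal to $1$ on the support of $\zeta$, and set
\[
g_c(\lambda,s)=\int_{\{\Theta_c<\lambda\zeta\}}\dd\bigl(\zeta_1\chi e^{-st}\alpha_z\bigr).
\]
By Stokes' theorem, $G_\lambda$ is the integral of $\zeta_1\chi e^{-st}\alpha$ over
$Z_{F_{\lambda\zeta}}$. The integral of $(1-\zeta_1)\chi e^{-st}\alpha$ does not depend on
$\lambda$. This proves (a).

If $|\lambda_c|\geqslant2\delta$, then $0$ is a uniformly regular value of
$\Theta_c-\lambda\zeta$, and (b) follows from the implicit function theorem. If
$|\lambda_c|<2\delta$, the domain of integration lies in $\{|y|^2\leqslant4\delta\}$.
There $\zeta=\zeta_1=1$ and \eqref{eq:positive} applies. The Morse lemma gives coordinates
$y'$, with uniform bounds, in which $\Theta_c=\lambda_c+|y'|^2$. Write the integrand as
$\varrho_c(y',s)\,\dd y'$. Then $g_c=(\lambda-\lambda_c)_+B_c$, where
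\[
B_c(\lambda,s)=\int_{|y'|<1}\varrho_c\bigl(\sqrt{\lambda-\lambda_c}\,y',s\bigr)\dd y'.
\]
This is a smooth even function of $\sqrt{\lambda-\lambda_c}$, hence a smooth function of
$\lambda\geqslant\lambda_c$, with the stated bounds. By \eqref{eq:sheet}, the form
$\dd\alpha_z=b^{-1}\beta_w\wedge\beta_z$ is $\mathcal O(e^{-\ell_c})$ on the sheet. So
\eqref{eq:dform} and \eqref{eq:positive} give $\varrho_c(y',2)\gtrsim e^{-2\ell_c}$ for
large $\ell_c$. This proves (b).

For (c), let $v\in S_{x_0}$ and $w\in S_{f(x_0)}$. For $x\in\mathbb D$, let
$v(x)\in S_x$ have the same forward endpoint at infinity as $v$, and let
$w(x)\in S_{f(x)}$ have the same backward endpoint as $w$, in local lifts. Let
$\lambda_\infty(v,w)\in\R/2\pi\Z$ be the minimum over $\overline{\mathbb D}$ of a lift of
$\Theta_F(v(x),w(x))$. The function $\lambda_\infty$ is Lipschitz. It has degree one in
$w$, so it is onto. If $v_c,w_c$ denote the vectors of the sheet $c$ at $x_0$, then
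\[
\lambda_c=\lambda_\infty(v_c,w_c)+\mathcal O(e^{-\ell_c})\mod2\pi .
\]
Choose $(v,w)$ such that $\lambda_\infty(v,w)$ is the midpoint of the given interval. Let
$r'$ be a small constant times $r$. Flow the vertical arcs of length $r'$ around $v$ and
$w$ forward and backward respectively, for a time $\log(1/r')$. They become curves of
length $\asymp1$, close to an unstable and a stable horocycle. By mixing and the local
product structure, two such curves are joined by an orbit of bounded length. This gives an
arc $c$ with $v_c,w_c$ within $r'$ of $v,w$ and $\ell_c=2\log(1/r')+\mathcal O(1)$, which
proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,$\mathrm{(ii)}$]
Suppose that the conclusion fails. Then there are $\tau>0$ and a non-null set $E$ of
parameters $\lambda$ for which the series continues to $\{\Re s>-1-3\tau\}$. Fix
$\lambda_*\in E$ and put $\widetilde G_\lambda=G_\lambda-G_{\lambda_*}$. For
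$\lambda\in E$, this function is meromorphic on that half-plane and holomorphic for
$\Re s>1$.

\emph{Step 1: propagation of smallness.} Let $\varpi$ be the harmonic measure of the right
side $\Gamma$ of the rectangle
\[
\Omega=\{-1-2\tau<\Re s<\sigma_1,\ |\Im s|<Y\}.
\]
As $Y\to\infty$, the function $\varpi$ tends to $(\Re s+1+2\tau)/(\sigma_1+1+2\tau)$,
uniformly on the real axis. We can therefore choose $\sigma_1$, and then $Y$, such that
\[
(\sigma_1-2)\,\varpi>3+\tau
\]
on a connected neighbourhood $\Omega'\subset\Omega\cap\{\Re s>3/2\}$ of $[2,\sigma_1)$.

Replacing $E$ by a non-null subset, we may assume that there is an integer $d$ with the
following property. For each $\lambda\in E$, there is a monic polynomial $p_\lambda$ of
degree at most $d$, with roots in $\overline\Omega\cap\{\Re s\leqslant1\}$, such that
$|p_\lambda\widetilde G_\lambda|\leqslant d$ on $\overline\Omega$. Let $\Delta$ be a linear
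combination of a bounded number of the $\widetilde G_\lambda$, $\lambda\in E$, with bounded
coefficients. Multiply $\Delta$ by the corresponding polynomials and apply the
two-constants theorem. We obtain, for $0<r<1$ and $\nu>0$,
\begin{equation}\label{eq:twoconstants}
|\Delta|\lesssim r^{\nu(\sigma_1-2)}\text{ on }\Gamma
\quad\Longrightarrow\quad
|\Delta|\lesssim r^{\nu(3+\tau)}\text{ on }\Omega'.
\end{equation}

\emph{Step 2: choice of a parameter.} For $\lambda_0\in(-\delta,\delta)$, set
\[
\nu_0=\lim_{r\to0}\ \inf\Bigl\{\frac{\ell_c}{|\log(\lambda_c-\lambda_0)|}\ \Big|\
0<\lambda_c-\lambda_0<r\Bigr\}.
\]
Lemma \ref{lem:corners}\,(c) gives $\nu_0\leqslant3$. Since
$\sum e^{-\sigma\ell_c}<\infty$ for $\sigma>1$, the Borel--Cantelli lemma gives
$\nu_0\geqslant1$ for almost every $\lambda_0$. Fix such a $\lambda_0$, distinct from all
the $\lambda_c$, at which $E$ has outer density one. As $\nu_0(3+\tau)>1+2\nu_0$, we can
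choose $0<\nu<\nu_0<\nu'$ such that
\[
q:=\nu(3+\tau)>1+2\nu',\qquad q\notin\Z .
\]
Fix an integer $N\geqslant3\sigma_1$. For $\lambda>\lambda_0$ and $\Re s>1$, write
\[
\widetilde G_\lambda(s)=S(\lambda,s)+C(\lambda,s),\qquad
C(\lambda,s)=\sum_{\lambda_0<\lambda_c<\lambda}(\lambda-\lambda_c)B_c(\lambda,s).
\]
By Lemma \ref{lem:corners}\,(b), the function $S$ is smooth in
$\lambda\geqslant\lambda_0$ and holomorphic in $s$. Let
$T(\lambda,s)=\sum_{k<N}T_k(s)(\lambda-\lambda_0)^k$ be its Taylor polynomial. If
$r=\lambda-\lambda_0$ is small, every term of $C$ satisfies $e^{-\ell_c}\leqslant r^\nu$.
Since $\sum e^{-2\ell_c}<\infty$, we get
\begin{equation}\label{eq:right}
|\widetilde G_\lambda(s)-T(\lambda,s)|\lesssim r^{\nu(\Re s-2)}
\quad\text{for }s\in\overline\Omega,\ \Re s\geqslant2 .
\end{equation}

\emph{Step 3: interpolation.} Put $r_n=2^{-n}$. For large $n$, choose $N$ nodes in
$E\cap[\lambda_0+r_n/2,\lambda_0+r_n]$ at mutual distances $\gtrsim r_n$. Let
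$\sum_{k<N}c_{n,k}(s)(\lambda-\lambda_0)^k$ be the polynomial interpolating
$\widetilde G_\lambda(s)$ at these nodes. Each $r_n^kc_{n,k}$ is a combination of the
values at the nodes, with bounded coefficients. By \eqref{eq:right},
\begin{equation}\label{eq:coefficients}
r_n^k\,|c_{n,k}(s)-T_k(s)|\lesssim r_n^{\nu(\Re s-2)}
\quad\text{for }s\in\overline\Omega,\ \Re s\geqslant2 .
\end{equation}
Applying \eqref{eq:twoconstants} to $\Delta=r_n^k(c_{n+1,k}-c_{n,k})$, we find
\[
|c_{n+1,k}-c_{n,k}|\lesssim r_n^{q-k}\quad\text{on }\Omega'.
\]
If $k<q$, then $c_{n,k}$ converges uniformly on $\Omega'$. Since $q<\nu(\sigma_1-2)$,
\eqref{eq:coefficients} shows that the limit is $T_k$ near $\sigma_1$, and hence on all of
$\Omega'$. So $|c_{n,k}(2)-T_k(2)|\lesssim r_n^{q-k}$. If $k>q$, the same bound follows by
summing the differences over the indices less than $n$. Evaluating at a node $\lambda$ of
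level $n$, we obtain $|\widetilde G_\lambda(2)-T(\lambda,2)|\lesssim r_n^q$. As $N>q$, this
gives
\begin{equation}\label{eq:upper}
|C(\lambda,2)|\lesssim r_n^q .
\end{equation}

\emph{Step 4: contradiction.} Since $\nu'>\nu_0$, there are indices $c$ with
$\lambda_c-\lambda_0>0$ arbitrarily small and
$e^{-\ell_c}\geqslant(\lambda_c-\lambda_0)^{\nu'}$. For such a $c$, choose $n$ with
$r_n/8<\lambda_c-\lambda_0\leqslant r_n/4$, and let $\lambda$ be a node of level $n$. For
large $n$, all the terms of $C(\lambda,2)$ come from long arcs, so they are positive by
Lemma \ref{lem:corners}\,(b). Keeping only the term $c$ gives
$C(\lambda,2)\gtrsim r_n^{1+2\nu'}$. This contradicts \eqref{eq:upper}, because
$q>1+2\nu'$.
\end{proof}

\end{document}
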